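\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\advance\hoffset-20mm \advance\textwidth40mm

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{maintheo}{Main Theorem}
\newtheorem*{tensortheo}{Tensor Theorem}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\def\CC{{\mathbb C}}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\cN{{\mathcal N}}
\def\one{{\mathbf 1}}

\begin{document}
\sloppy
\title[Modules with Reduced Null Cone]{Simple $SL(n)$-Modules\\ with Reduced Null Cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A module over a reductive group is called coreduced if the ideal of its null
cone is generated by invariants. We classify the coreduced simple
$SL(n)$-modules for all sufficiently large $n$. Up to duality, they are the
trivial module, $\CC^n$, $\Lambda^2\CC^n$, $S^2\CC^n$ and the adjoint module.
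We also show that the null cone of $n\times n\times n$ tensors is not reduced
for large $n$. The proof rests on a combinatorial criterion: it suffices to
find a set of weights whose cone is almost a half-space and whose semigroup
has a suitable hole.
\end{abstract}

\maketitle

\section*{Introduction}

Let $G$ be a complex reductive group and $V$ a finite-dimensional rational
$G$-module. The \emph{null cone} $\cN\subset V$ is the zero set of the ideal
$I\subset\CC[V]$ generated by the homogeneous invariants of positive degree.
As a set, it is described by the Hilbert--Mumford criterion. It is much
harder to decide whether every polynomial vanishing on $\cN$ belongs to $I$.
When this is so, $V$ is called \emph{coreduced}. The classical example, due to
Kostant~\cite{Ko}, is the adjoint module.

The problem of finding all coreduced modules was posed by Kraft and
Schwarz~\cite{KS}. They solved it for $SL(2)$, for $SL(3)$, for simple groups
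of adjoint type, and for simple modules of semisimple groups of adjoint type.
Recall that $V$ is \emph{cofree} if $\CC[V]$ is free over $\CC[V]^G$. For a
simple module of a simple group, Kraft and Schwarz proved that cofreeness is
equivalent to the reducedness of \emph{all} fibers of the quotient map. They
conjectured that the reducedness of the null cone implies that of the other
fibers~\cite[Conj.~1.1]{KS}. This predicts that a coreduced simple module of a
simple group is cofree.

The passage from another fiber to the null cone in~\cite[\S5]{KS} needs a zero
weight. For $SL(n)$, it therefore applies only to highest weights in the root
lattice. It says nothing about $\Lambda^k\CC^n$ with $0<k<n$, or about
$S^k\CC^n$ when $n$ does not divide $k$.

Our purpose is to treat all highest weights when $n$ is large.

\begin{maintheo}
There is an absolute constant $n_0$ such that, for $n\ge n_0$, a simple
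$SL(n)$-module is coreduced if and only if it or its dual is one of the
following:
\begin{enumerate}
\item the trivial module or the tautological module $\CC^n$;
\item $\Lambda^2\CC^n$ or $S^2\CC^n$;
\item the adjoint module.
\end{enumerate}
Moreover, for all $n$ taken together, at most finitely many simple
$SL(n)$-modules are coreduced without being cofree.
\end{maintheo}

In particular, the conjecture of Kraft and Schwarz holds for simple
$SL(n)$-modules with $n\ge n_0$. The same construction applies to a group
which is not simple.

\begin{tensortheo}
For all sufficiently large $n$, the $SL(n)\times SL(n)\times SL(n)$-module
$\CC^n\otimes\CC^n\otimes\CC^n$ is not coreduced.
\end{tensortheo}

The constant $n_0$ is effective, but we do not compute it. For $n<n_0$ we do
not obtain a complete list: we do not decide whether any of the finitely many
possible exceptions occurs.

Section~1 fixes the notation and states the results we quote. Section~2 deals
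with the modules in the list, which are known to be coreduced. In Section~3 we
prove a criterion of non-reducedness, Theorem~\ref{crit}, and apply it to the
remaining modules. As in~\cite{KS}, we compare the differentials of invariants
with the geometry of $\cN$. However, we work at a point which may lie on many
irreducible components, and we do not need to identify any of them. As a
result, the criterion persists when the set of weights is enlarged. This
allows us to pass to minimal sets of weights, as Kuyumzhiyan~\cite{Ku} does
for non-saturated subsets.

\section{Background and notation}

Let $G$ be connected and semisimple, with a Borel subgroup $B$, a maximal
torus $T\subset B$ and positive roots $\Phi^+$. Let $U^-$ be the opposite
maximal unipotent subgroup and $\mathfrak u^-$ its Lie algebra. We write
$M(V)$ for the set of weights of $V$, and $V_\mu$ for the weight spaces. For a
set $\Sigma$ of weights, $\ZZ_+\Sigma$ and $\RR_+\Sigma$ denote the sets of its
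combinations with non-negative integer and real coefficients, respectively.

For a real linear function $\tau$ on the character lattice, put
$Z_\tau=\bigoplus_{\tau(\mu)>0}V_\mu$. By the Hilbert--Mumford criterion,
\begin{equation}\label{HM}
\cN=\bigcup_\tau G\cdot Z_\tau ,
\end{equation}
where $\tau$ runs over a finite set of functions that are strictly positive on
$\Phi^+$. These subspaces $Z_\tau$ are $B$-stable.

\begin{theorem}[{\cite[\S2 and Prop.~5.1]{KS}}]\label{KS}
\
\begin{enumerate}
\item If $\dim V/\!\!/G\le1$, or if $V$ is the adjoint module, then $V$ is
coreduced.
\item Let $v\in V_0$. If the slice representation at $v$ is not coreduced for
the identity component $G_v^0$ of the stabilizer, then $V$ is not coreduced.
\item A module over a torus is not coreduced if its nonzero weights satisfy an
indecomposable relation $\sum m_i\mu_i=0$, $m_i\in\ZZ_+$, with some $m_i\ge2$.
\end{enumerate}
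\end{theorem}

For $G=SL(n)$, characters of $T$ are vectors of $\ZZ^n$ modulo
$\one=(1,\dots,1)$. Linear functions on characters are vectors of $\RR^n$ with
sum zero. We denote the standard basis by $e_i$ and put
$e_R=\sum_{i\in R}e_i$. Let $V(\lambda)$ be the simple module with highest
weight $\lambda=(\lambda_1\ge\dots\ge\lambda_n)$. Its weights are the
permutations of those non-increasing integer vectors $\mu$ for which
$\sum\mu_i=\sum\lambda_i$ and
$\mu_1+\dots+\mu_j\le\lambda_1+\dots+\lambda_j$ for all $j$. A module and its
dual differ by an automorphism of $SL(n)$, so they are coreduced
simultaneously.

\section{Positive results}

For the modules in items (1) and (2) of the Main Theorem, the algebra of
invariants is a polynomial algebra in at most one variable. Hence they are
cofree, and they are coreduced by Theorem~\ref{KS}(1). The adjoint module has
both properties by~\cite{Ko}. By~\cite[\S4]{KS}, all fibers of the quotient
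map are reduced in these cases.

\section{Negative results}

\subsection{The criterion}

In this subsection $G$ is any connected semisimple group.

\begin{definition}
A non-empty set $\Sigma\subset M(V)$ is \emph{wide} if it lies in an open
half-space and
$$
\alpha-\nu\in\RR_+\Sigma\qquad\text{for all }\alpha\in\Phi^+,\ \nu\in\Sigma .
$$
A weight $\mu\in M(V)$ is a \emph{witness} for $\Sigma$ if
$-\mu\in\RR_+\Sigma\setminus\ZZ_+\Sigma$ and $\mu+\alpha\notin\Sigma$ for all
$\alpha\in\Phi^+$.
\end{definition}

\begin{theorem}\label{crit}
If $M(V)$ contains a wide set with a witness, then $V$ is not coreduced.
\end{theorem}

\begin{proof}
The cone $C=\RR_+\Sigma$ is pointed and contains $\Phi^+$. Choose nonzero
vectors $z_\nu\in V_\nu$ and put $z=\sum_{\nu\in\Sigma}z_\nu$. Then $z\in\cN$.
Write $V=D\oplus W$, where $D$ is the sum of the spaces $V_\chi$ with
$-\chi\in C$ and $W$ is the sum of the other weight spaces. Since $\Sigma$ is
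wide, $z\in W$ and $\mathfrak u^-z\subset D$.

\emph{Step 1. For every $b\in B$, the weights occurring in $bz$ span the cone
$C$.} They lie in $\Sigma+\ZZ_+\Phi^+\subset C$. Take an extremal ray of $C$,
and let $\nu$ be the shortest element of $\Sigma$ on it. An equality
$\nu=\nu'+\gamma$ with $\nu'\in\Sigma$ and $0\ne\gamma\in\ZZ_+\Phi^+$ would
give a shorter element $\nu'$ on the same ray. So the $\nu$-component of $bz$
is a nonzero multiple of $z_\nu$.

\emph{Step 2. If $\tau$ is as in~\eqref{HM} and $z\in gZ_\tau$, then $g\in B$
and $Z_\tau\subset W$.} Use the Bruhat decomposition $g=bwb'$. Then
$b^{-1}z\in Z_{w\tau}$. By Step~1, $w\tau$ is positive on $C\setminus\{0\}$,
and in particular on $\Phi^+$. As $\tau$ is also positive on $\Phi^+$, we get
$w=1$. Thus $g\in B$, and $\tau$ is non-positive on the weights of $D$.

\emph{Step 3. Near $z$, the set $\cN$ lies in a complex submanifold with
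tangent space $\mathfrak u^-z\oplus W$ at $z$.} Consider the map
$\varphi\colon U^-\times W\to V$, $(u,y)\mapsto uy$. Its differential at
$(1,z)$ is $(\xi,y)\mapsto\xi z+y$. By Step~2, the stabilizer of $z$ lies in
$B$, so $\xi z\ne0$ for $0\ne\xi\in\mathfrak u^-$. Since $\xi z\in D$, the
differential is injective. Hence $\varphi$ maps a small neighborhood $O$ of
$(1,z)$ onto a submanifold with the stated tangent space.

Each of the finitely many maps $G\times_BZ_\tau\to V$ is proper. By Step~2,
its fiber over $z$ is either empty or the single point $[1,z]$, and in the
latter case $Z_\tau\subset W$. By properness, the preimage of a sufficiently
small neighborhood of $z$ is then either empty or contained in the open set
$O\cap(U^-\times Z_\tau)$. Now~\eqref{HM} gives $\cN\subset\varphi(O)$ near
$z$.

\emph{Step 4.} Let $\mu$ be a witness and $0\ne v\in V_\mu$. Every invariant
$f$ is a sum of $T$-invariant monomials in weight coordinates. As
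$-\mu\notin\ZZ_+\Sigma$, it follows that $df_z(v)=0$. So $v$ is tangent at $z$
to the scheme defined by $I$. Suppose that this scheme is reduced. Then so is
the associated analytic space, and Step~3 gives
$v\in\mathfrak u^-z\oplus W$. But $v\in D$, and $\mu$ is not of the form
$\nu-\alpha$ with $\nu\in\Sigma$, $\alpha\in\Phi^+$. This is a contradiction.
\end{proof}

\subsection{Reduction to minimal sets of weights}

Let $G=SL(n)$ with $n\ge6$. Define subsets of $\ZZ^n$ as follows, the indices
in each vector being distinct:
\begin{gather*}
A_1=\{e_a\}\cup\{e_a+e_b-e_c\},\qquad
A_2=\{e_a+e_b\}\cup\{e_a+e_b+e_c-e_d\},\\
A_k=\{e_R : |R|=k\}\quad\text{for }3\le k\le n/2 .
\end{gather*}

\begin{lemma}\label{reduce}
Let $V$ be a simple module outside the list of the Main Theorem. Then either
$V$ is not coreduced, or one of $M(V)$, $M(V^*)$ contains $A_k$ for some
$1\le k\le n/2$.
\end{lemma}

\begin{proof}
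Passing to the dual if necessary, write $V=V(\lambda)$ with
$k=\sum\lambda_i\in[0,n/2]$. Put $s_j=\lambda_1+\dots+\lambda_j$. All vectors
$e_R$ with $|R|=k$ are weights, which settles the case $k\ge3$.

Let $k=1$ or $2$. The partitions of $k$ give modules in the list, so
$\lambda_n\le-1$. For $j<n$, we have $s_j\ge j$ if $\lambda_j>0$, and
$s_j\ge s_{n-1}\ge k+1$ otherwise. Hence $e_1+\dots+e_{k+1}-e_n$ is a weight,
and $A_k\subset M(V)$.

The case $k=0$ is covered by~\cite{KS}; here is a short argument by their
method. We have $s_j\ge1$ for $0<j<n$. By concavity, $s_j=1$ for some
$2\le j\le n-2$ would force $\lambda=e_1-e_n$. So all vectors
$e_a+e_b-e_c-e_d$ are weights, as are the roots and zero. Each root vector
acts nontrivially on $V_0$, so $G_v^0=T$ for a general $v\in V_0$. The four
weights in the indecomposable relation
$$
2(e_3+e_4-e_1-e_2)+(e_1+e_2-e_5-e_6)+(e_1+e_5-e_3-e_4)+(e_2+e_6-e_3-e_4)=0
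$$
are not roots, so they occur in the slice representation at $v$. By
Theorem~\ref{KS}, $V$ is not coreduced.
\end{proof}

It remains to find a wide set with a witness in every $A_k$, with a bound on
$n$ that does not depend on $k$.

\subsection{Two averaging lemmas}

From now on, the constants implied by $O(\cdot)$ are absolute.

\begin{lemma}\label{sums}
Suppose that $h$ real numbers have sum $m$ and sum of absolute values $S$. Let
$1\le\ell\le3h/5$ and $\delta\ge0$. If any $\ell$ of the numbers have sum at
least $-\ell\delta/h$, then $S\le4m+5\delta$.
\end{lemma}

\begin{proof}
Subtract $m/h$ from each number. Let $S_0$ be the sum of the absolute values
of the new numbers, and $F(j)$ the sum of the $j$ smallest of them. The
function $F$ is convex, vanishes at $0$ and $h$, and has minimum $-S_0/2$.
Therefore
$$
F(\ell)\le-\frac{S_0}{2}\cdot\frac{\min(\ell,h-\ell)}{h}
\le-\frac{\ell S_0}{3h}.
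$$
The hypothesis now gives $S_0\le3(m+\delta)$. In particular $m\ge-\delta$, so
$|m|\le m+2\delta$. Finally, $S\le S_0+|m|$.
\end{proof}

By a \emph{triple} we mean a set $\Delta=\{a,b,a+b\}$, where $a$ and $b$ are
distinct positive integers. For a function $f$ and a finite set $R$ we write
$f(R)=\sum_{x\in R}f(x)$.

\begin{lemma}\label{triples}
There are absolute constants $\varepsilon,K>0$ with the following property.
Let $J=\{u,u+1,\dots,v\}$ with $1\le u\le\varepsilon v$. If $f\colon J\to\RR$
satisfies $f(\Delta)\ge0$ for all triples $\Delta\subset J$, then
$\sum_{x\in J}|f(x)|\le Kf(J)$.
\end{lemma}

\begin{proof}
Put $S=\sum|f(x)|$, and give each triple $\Delta\subset J$ the weight
$\max\Delta$. For $x\in J$, the triples with largest element $x$ have total
weight $x^2/2+O(uv)$. The other triples containing $x$ have total weight
$(v^2-x^2)/2+O(uv)$. Hence
$$
\sum_\Delta(\max\Delta)f(\Delta)=\frac{v^2}{2}f(J)+O(uvS).
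$$
Call $\Delta$ \emph{large} if $\max\Delta\ge v/20$. All terms on the left are
non-negative, so
\begin{equation}\label{large}
\sum_{\Delta\text{ large}}f(\Delta)\le10v\,f(J)+O(uS).
\end{equation}

For $x\in J$, consider five integer points $0,x,x_1,x_2,x_3$ of $[0,v]$ such
that the ten distances between them are distinct, and the nine distances other
than that from $0$ to $x$ are at least $v/20$. If $\varepsilon$ is small,
there are at least $v^3/10$ choices of $(x_1,x_2,x_3)$, and the side lengths
of each of the ten triangles form a large triple in $J$.

Give the coefficient $1/3$ to the four triangles containing both or neither of
the points $0,x$. Give the coefficient $-1/6$ to the other six. (This
weighting is familiar from fractional triangle decompositions of graphs.) The
edge $\{0,x\}$ receives total coefficient $1$, and every other edge receives
$0$. Thus $|f(x)|$ is at most the sum of the ten numbers $f(\Delta)$.

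Sum this inequality over all $(x,x_1,x_2,x_3)$. Prescribing the side lengths
of one triangle imposes two independent linear conditions, in a bounded number
of ways. So a given triple occurs $O(v^2)$ times. By~\eqref{large},
$S\le K'f(J)+O(\varepsilon S)$ with an absolute $K'>0$. It remains to take
$\varepsilon$ small.
\end{proof}

\subsection{The construction}\label{constr}

Let $p$ be a large even integer, which will be chosen as an absolute constant.
Put $q=p+1$. Let $n\ge p^3$ and $1\le k\le n/2$, and put
$v=\lfloor n/2\rfloor-4$. Consider the arithmetic progressions
$$
Y_1=\{4p,5p,\dots,4qp\},\qquad Y_2=\{4pq,(4p+1)q,\dots,vq\}.
$$
They have one common point, and $Y=Y_1\cup Y_2$ has $h=v+1$ elements. Put
$$
E_1=\begin{cases}\{p,2p,3p\},& n\text{ even},\\
\{0,p,2p,3p\},& n\text{ odd},\end{cases}
\qquad E_2=\{-q,-2q,-3q\},\qquad E=E_1\cup E_2 .
$$
The set $X=E\cup Y\cup(-Y)$ consists of $n$ integers with sum $-6$.
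Consecutive elements of $X$ differ by at least $p-3$.

We index the coordinates of $\ZZ^n$ by $X$, and take the vectors
$e_x-e_{x'}$ with $x>x'$ as positive roots. Define a linear function $\rho$ on
$\ZZ^X$ by $\rho(e_x)=x$. Thus $\rho(\one)=-6$.

A \emph{padding} of a set $R\subset X$ is a vector of $A_k$ of the form
$$
e_R+\sum_{y\in Y}c_y(e_y+e_{-y}),\qquad c_y\in\ZZ .
$$
Necessarily $|c_y|\le2$. Put $r=3$ if $k$ is odd and $r=4$ if $k$ is even. We
will use two kinds of paddings.
\begin{itemize}
\item If $k-|R|=2\ell\ge0$, add $\ell$ pairs $\{y,-y\}$ disjoint from $R$.
There are always enough pairs, because $\ell\le n/4$ and our sets $R$ have
bounded size.
\item If $k\le2$ and $|R|=r=k+2$, subtract one pair $e_y+e_{-y}$ meeting $R$.
\end{itemize}

A \emph{core} is a disjoint union $R_0\cup R_1\cup R_2$ of subsets of $X$,
each with sum zero, such that
\begin{itemize}
\item for $i=1,2$, the set $R_i$ is empty or equals $F\cup\{y,-y'\}$, where
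$\emptyset\ne F\subset E_i$ and $y,y'\in Y_i$;
\item $R_0\subset Y\cup(-Y)$ has at most four elements, and $-R_0$ is also
disjoint from $R_1\cup R_2$.
\end{itemize}
In the first item, $y$ and $y'$ are at most six steps apart in $Y_i$.

Let $\Sigma\subset A_k$ be the set of all paddings of cores. Then $\rho$
vanishes on $\Sigma$. The linear function $e_x\mapsto x+6/n$ vanishes on
$\one$ and equals $6k/n$ on $\Sigma$. So $\Sigma$, as a set of characters,
lies in an open half-space.

\subsection{The dual cone of $\Sigma$}

Fix a function $\tau\colon X\to\RR$ with $\tau(X)=0$ whose linear extension is
non-negative on $\Sigma$. For $y\in Y$ put
$$
\sigma(y)=\tau(y)+\tau(-y),\qquad \eta(y)=\tfrac12\bigl(\tau(y)-\tau(-y)\bigr).
$$
Let $m=\sigma(Y)=-\tau(E)$ and $S=\sum_{y\in Y}|\sigma(y)|$. The value of
$\tau$ on any padding of $R$ is $\tau(R)+O(S)$.

\begin{lemma}\label{even}
We have $m\ge0$ and $S=O(m)$.
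\end{lemma}

\begin{proof}
If $k$ is even, the paddings of the empty core show that any $k/2$ values of
$\sigma$ have a non-negative sum. Lemma~\ref{sums} gives $S\le4m$.

Let $k$ be odd. A triple $\Delta=\{a,b,a+b\}\subset Y$ gives the two cores
$\pm\{a,b,-a-b\}$. We pad them in the same way and add the two inequalities.

For $k=1$, this yields $\sigma(\Delta)-2\sigma(y)\ge0$ for each $y\in\Delta$.
Adding these inequalities two at a time, we get $\sigma\ge0$ on $\Delta$.
Every element of $Y$ lies in a triple in $Y$, so $S=m$.

For $k=2\ell+3$, it yields
\begin{equation}\label{pad}
\tfrac12\sigma(\Delta)+\sigma(L)\ge0
\qquad\text{for all }L\subset Y\setminus\Delta\text{ with }|L|=\ell .
\end{equation}
Put $s=\lfloor v/5\rfloor\ge h/6$. The triples $q\cdot\{s+i,2s+i,3s+2i\}$,
$1\le i\le s$, are disjoint and lie in $Y_2$. So one of them, say $\Delta_0$,
satisfies
\begin{equation}\label{delta0}
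\sum_{y\in\Delta_0}|\sigma(y)|\le6S/h .
\end{equation}

If $\ell\ge20$, apply Lemma~\ref{sums} to the values of $\sigma$ on
$Y\setminus\Delta_0$, with $\delta=3S/\ell$. We obtain
$S\le4m+15S/\ell+30S/h$, which proves the claim.

If $\ell<20$, average~\eqref{pad} over $L$. With $\theta=\ell/(h-3)$, we get
$\frac12\sigma(\Delta)+\theta(m-\sigma(\Delta))\ge0$. Hence
$\sigma(\Delta)\ge-3\theta m^+$, where $m^+=\max(m,0)$. Thus
$f=\sigma+\theta m^+$ has a non-negative sum on every triple in $Y$. After
rescaling by $p$ and by $q$, Lemma~\ref{triples} applies to $Y_1$ and to
$Y_2\setminus Y_1$. Since $h\theta\le20$, we get
$S\le K(m+20m^+)+20m^+$. This again proves the claim.
\end{proof}

A triple $\Delta_0$ as in~\eqref{delta0} exists for every $k$, and we will use
it again. The next statement is the main estimate. It shows that $\tau$ is
close to a multiple of $\rho$.

\begin{proposition}\label{thin}
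There is $t\ge0$ such that
\begin{enumerate}
\item $S=O(t)$ and $\tau(-4p)=-4pt+O(t)$;
\item $\tau(x)-\tau(x')=t(x-x')+O(t)$ for consecutive elements $x,x'$ of $X$;
\item $\tau(\nu)=O(t)$ for all $\nu\in\Sigma$.
\end{enumerate}
The implied constants do not depend on $p$, $n$, $k$ or $\tau$.
\end{proposition}

\begin{proof}
\emph{Step 1. The increments of $\eta$.} Let $R\subset Y\cup(-Y)$ have $r$
elements and sum zero. Both $R$ and $-R$ have paddings, so
$\tau(\pm R)\ge-O(m)$. Also $\tau(R)+\tau(-R)=O(m)$. Hence $\tau(R)=O(m)$.
It follows that
\begin{equation}\label{four}
\eta(y_1)-\eta(y_2)=\eta(y_3)-\eta(y_4)+O(m)
\end{equation}
whenever $y_1-y_2=y_3-y_4=d$ and $y_1,y_2,y_3,y_4,d$ are distinct elements of
$Y$. Indeed, for $r=4$ take $R=\{y_1,-y_2,-y_3,y_4\}$. For $r=3$ take the two
sets $\{y_1,-y_2,-d\}$ and $\{y_3,-y_4,-d\}$.

Fix a step $(y,y+p)$ of $Y_1$. Formula~\eqref{four} with $d=|y-w|$ compares
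the increment of $\eta$ on this step with its increment on the step
$(w,w+p)$, for all but $O(1)$ values of $w$. So any two steps of $Y_1$ can be
compared with a common third one, and their increments differ by $O(m)$. The
same holds in $Y_2$, where $O(p)$ of the $v-4p$ steps are excluded.

Let $P$ be the mean increment of $\eta$ over the $2q$ steps of $Y_1$ from $pq$
to $3pq$. Let $Q$ be its mean increment over the $2p$ steps of $Y_2$ from
$(4p+1)q$ to $(6p+1)q$. We call these two ranges the \emph{windows}. Every
increment in $Y_1$ is $P+O(m)$, and every increment in $Y_2$ is $Q+O(m)$. Both
windows have length $2pq$, so~\eqref{four} gives $2qP=2pQ+O(m)$. Define $t$ by
$P=pt$. Then
\begin{equation}\label{PQ}
P=pt,\qquad Q=qt+O(m/p).
\end{equation}
Taking $R=\{4p,5p,-9p\}$ if $r=3$, and $R=\{4p,5p,6p,-15p\}$ if $r=4$, we also
find
\begin{equation}\label{origin}
\eta(4p)=4pt+O(m).
\end{equation}

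\emph{Step 2. We have $m\le13t$.} Let $F\subset E_1$ have sum $jp$, where
$0\le j\le6$. Consider the cores $F\cup\{y,-y-jp\}$, where $y$ runs over the
left ends of the steps in the first window. We have
$$
\tau(y)+\tau(-y-jp)
=\tfrac12\bigl(\sigma(y)+\sigma(y+jp)\bigr)-\bigl(\eta(y+jp)-\eta(y)\bigr).
$$
The first term has mean $O(S/p)=O(m/p)$. Shifting the window by at most six
steps changes the mean increment by $O(m/p)$, because all increments are
$P+O(m)$. So the mean of the whole expression is $-jP+O(m/p)$.

For $F\subset E_2$ with sum $-jq$, use the cores $F\cup\{y+jq,-y\}$ and the
second window. The corresponding mean is $jQ+O(m/p)$. By~\eqref{PQ}, in both
cases the mean of $\tau$ over these cores is
\begin{equation}\label{mean}
\beta(F)+O(m/p),\qquad\text{where }\beta(x)=\tau(x)-tx .
\end{equation}

Now also average over paddings. Suppose that a core meets the pairs
$\{y,-y\}$ with $y\in Y'$, and that we add $\ell\le k/2$ other pairs chosen
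uniformly. Their mean contribution is
$\ell\,(m-\sigma(Y'))/(h-|Y'|)$. After averaging over the windows, this is at
most $(k/n)m+O(m/p)$. If instead we subtract the pair $\{y,-y\}$, the mean
contribution is $O(m/p)$, so the same upper bound holds. Consequently
\begin{equation}\label{beta}
\beta(F)\ge-\frac knm-O(m/p)
\qquad\text{for all }F\subset E_i\text{ with }|F|=r-2 .
\end{equation}

We claim that
\begin{equation}\label{half}
\beta(E)\ge-\tfrac12m-O(m/p).
\end{equation}
The vector $e_E$ is a combination of all the vectors $e_F$ in~\eqref{beta},
with coefficients between $1/3$ and $1$ whose sum is at most $7$. This
proves~\eqref{half} for $k\le n/14$.

For $k>n/14$, use the cores $R_0\cup R_1\cup R_2$ in which $R_i$ is as above
with $F=E_i$. If $k-|E|$ is even, take $R_0=\emptyset$. Otherwise let $R_0$
run over the two opposite cores given by $\Delta_0$. They lie beyond the
windows, and by~\eqref{delta0} they contribute $O(m/p)$ on average. These
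cores have at most $14$ elements and can be padded. The padding is now counted
only once. Since $k/n\le1/2$, formula~\eqref{mean} gives~\eqref{half}.

On the other hand, $\beta(E)=-m+6t$. So $6t\ge m/2-O(m/p)$, and $m\le13t$ when
$p$ is large. In particular $t\ge0$. Together with Lemma~\ref{even}
and~\eqref{origin}, this proves~(1).

\emph{Step 3. The values on $E$.} By~\eqref{beta}, each of the numbers
$\beta(F)$ occurring there is at least $-O(t)$. Their positive combination
$\beta(E)$ is $O(t)$, so each of them is $O(t)$. Since $|E_i|\ge3$ and
$r-2\in\{1,2\}$, it follows that $\beta(x)=O(t)$ for every $x\in E$.
By~\eqref{origin}, the same holds for $x=\pm4p$. Together with Step~1, this
proves~(2).

\emph{Step 4. The values on $\Sigma$.} Let $\nu$ be a padding of a core
$R_0\cup R_1\cup R_2$. By Steps~1 and~3, $\tau(R_1)$ and $\tau(R_2)$ are
$O(t)$. Interchange the coordinates $y$ and $-y$ in every pair $\{y,-y\}$
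meeting $R_0$. This turns $\nu$ into a padding $\nu'$ of the core
$(-R_0)\cup R_1\cup R_2$. Hence
$$
0\le\tau(\nu)\le\tau(\nu)+\tau(\nu')=2\tau(R_1)+2\tau(R_2)+O(S)=O(t).
\qedhere
$$
\end{proof}

\subsection{Large $n$}\label{largen}

By Proposition~\ref{thin}, for every simple root $\alpha$ and every
$\nu\in\Sigma$ we have
$$
\tau(\alpha)\ge(p-O(1))\,t,\qquad \tau(\nu)=O(t).
$$
So for large $p$ we get $\tau(\alpha-\nu)\ge0$ for all $\alpha\in\Phi^+$. This
holds for every $\tau$ in the dual cone of $\RR_+\Sigma$. Therefore $\Sigma$
is wide.

To find a witness, recall that $q$ is odd. So we can choose $r$ of the five
smallest elements of $X$ with an odd sum. Let $\mu\in A_k$ be a padding of
this set. We check the three conditions.

First, $\tau$ is non-decreasing on $X$. So its value at each chosen element is
at most $\tau(-4p)$, and
\begin{equation}\label{mu}
\tau(\mu)\le-4rpt+O(t)\le0 .
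\end{equation}
Hence $-\mu\in\RR_+\Sigma$.

Second, $\rho$ takes even values on $\Sigma$ and on $\one$, whereas
$\rho(\mu)$ is odd. So the character $-\mu$ is not in $\ZZ_+\Sigma$.

Third, $\rho(\mu)\le-3(v-4)q$, while $\rho(\alpha)\le2vq$ for every root
$\alpha$. Hence $\rho(\mu+\alpha)<0$, and the vector $\mu+\alpha$ is not in
$\Sigma$. Its coordinate sum is $k$, so it is not in $\Sigma$ modulo $\one$
either.

Thus every $A_k$ contains a wide set with a witness. Theorem~\ref{crit} and
Lemma~\ref{reduce} now give the first assertion of the Main Theorem, with
$n_0=p^3$.

\subsection{The remaining values of $n$}

For the second assertion, it suffices to show that for each fixed $n$ only
finitely many simple modules are coreduced. For $n=2$ this is proved
in~\cite[\S3]{KS}. Let $n\ge3$, and fix one of the $n$ cosets $\Lambda$ of the
root lattice in the character lattice.

Take a linear function $\psi$ whose values on the simple roots are $7$ and
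$8$, both occurring. Then $\psi(\Lambda)$ is a coset of $\ZZ$. Choose
$\nu_0\in\Lambda$ with $b=\psi(\nu_0)\in[2,3)$. Choose $\mu\in\Lambda$ such
that $\psi(\mu)\notin b\ZZ$ and $\psi(\mu+\alpha)<0$ for all
$\alpha\in\Phi^+$. Let $\gamma_1,\dots,\gamma_{n-2}$ be elements of the root
lattice forming a basis of $\ker\psi$. For a positive integer $N$, put
$$
\Sigma_N=\{\nu_0\pm N\gamma_i : 1\le i\le n-2\}.
$$
The function $\psi$ equals $b$ on $\Sigma_N$.

If $\tau$ is non-negative on $\Sigma_N$, then
$|\tau(\gamma_i)|\le\tau(\nu_0)/N$, and $\tau\le2\tau(\nu_0)$ on $\Sigma_N$.
For each fixed character $\chi$ it follows that
$\tau(\chi)=\tau(\nu_0)\bigl(\psi(\chi)/b+o(1)\bigr)$ as $N\to\infty$,
uniformly in $\tau$. Since $7/b>2$, for large $N$ the set $\Sigma_N$ is wide
and $\mu$ is a witness. Fix such an $N$.

The Weyl group acts irreducibly, so the convex hull of the orbit of $\lambda$
contains a ball of radius $c|\lambda|$ about the origin, where $c>0$ depends
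only on $n$. Hence $\Sigma_N\cup\{\mu\}\subset M(V(\lambda))$ for all but
finitely many dominant $\lambda\in\Lambda$. Theorem~\ref{crit} completes the
proof of the Main Theorem.

\subsection{Tensors}

The weights of $\CC^n\otimes\CC^n\otimes\CC^n$ are indexed by $X^3$. Take
$\Sigma$ and $\mu$ from~\ref{constr} and~\ref{largen} with $k=3$, and regard
the elements of $A_3$ as three-element subsets of $X$. Let
$\widetilde\Sigma\subset X^3$ consist of all orderings of the members of
$\Sigma$, and let $\widetilde\mu$ be any ordering of $\mu$.

Use the function $\rho$ on each of the three factors. Exactly as before,
$\widetilde\Sigma$ lies in an open half-space, and $\widetilde\mu$ satisfies
the second and third conditions checked in~\ref{largen}.

Let $(\tau_1,\tau_2,\tau_3)$ be non-negative on $\widetilde\Sigma$, with
$\tau_i(X)=0$. Put $\tau=(\tau_1+\tau_2+\tau_3)/3$. For $\nu\in\Sigma$, the
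number $\tau(\nu)$ is the mean of the values of $(\tau_1,\tau_2,\tau_3)$ on the
six orderings of $\nu$. So Proposition~\ref{thin} applies to $\tau$, and each
of these six values is $O(t)$. Comparing two orderings that differ by a
transposition, we get
\begin{equation}\label{diff}
(\tau_i-\tau_j)(x)=(\tau_i-\tau_j)(x')+O(t)
\end{equation}
whenever $x$ and $x'$ belong to a common member of $\Sigma$.

This relation defines a graph of bounded diameter on $X$. Indeed, for
$y\in Y_i$, the sets $\pm\{y,-w,w-y\}$ belong to $\Sigma$ for more than half
of the elements $w\in Y_i$. Moreover, $Y_1$ meets $Y_2$, and every element of
$E$ is adjacent to an element of $Y$. So~\eqref{diff} holds for all
$x,x'\in X$.

It follows that $\tau_i(\alpha)=\tau(\alpha)+O(t)$ for every root $\alpha$ of
$SL(n)$. It also follows that the value of $(\tau_1,\tau_2,\tau_3)$ on
$\widetilde\mu$ is $\tau(\mu)+O(t)$. By Proposition~\ref{thin} and~\eqref{mu},
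for large $p$ the set $\widetilde\Sigma$ is wide and
$-\widetilde\mu\in\RR_+\widetilde\Sigma$. Theorem~\ref{crit} now gives the
Tensor Theorem.

\end{document}
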